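\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{$C^*$-algebra}
\newcommand{\Cs}{$C^*$-algebras}
\newcommand{\mul}{{\mathcal M}(A)}
\newcommand{\As}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Her}{\mathrm{Her}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Purely infinite corona algebras]{Purely infinite corona algebras of
simple $C^*$-algebras and the necessity of comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any simple, separable, nonunital, nonelementary \C. We prove
that $\mul/A$ is purely infinite and has finitely many ideals if and only
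if the scale of $A$ is continuous off a finite set of extremal quasitraces.
If $A$ has stable rank one, or real rank zero, or finite radius of
comparison, the same condition characterizes pure infiniteness of $\mul/A$
by itself. Strict comparison is not assumed, and in the stable case it
is a consequence. In particular, a nuclear algebra in one of these three
classes has a purely infinite stable corona exactly when it is
$\mathcal{Z}$-stable and has finitely many extremal traces.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the classical theory of extensions rests on the fact that the
Calkin algebra is purely infinite and simple. Lin determined all the
simple \Cs\ whose corona has these two properties: apart from the compact
operators, they are the algebras with continuous scale (\cite{lin1},
\cite{lin2}). His theorem needs no regularity assumption on the algebra.

The study of nonsimple coronas has depended on such assumptions. R\o rdam
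computed the ideals of $\mathcal{M}(A\otimes\KK)$ when $A$ has strict
comparison and finitely many extremal traces \cite{ror1}. Perera
\cite{per} studied the extremal richness of $\mul/A$ for algebras with real
rank zero, stable rank one and strictly unperforated $V(A)$, and found
that it is governed by the infinite extremal quasitraces. In the same
setting, Kucerovsky and Perera introduced quasicontinuous scales in order
to decide when $\mul/A$ is purely infinite \cite{kp}. Their criterion was
extended by Kucerovsky, Ng and Perera \cite{knp} and by Kaftal, Ng and
Zhang \cite{knz}. A version for pure algebras is in \cite{nw}. In all these
results the order on Cuntz classes is assumed to be determined by
quasitraces, so that the problem becomes one about affine functions on a
simplex. That assumption can fail for algebras of stable rank one
\cite{vil}, and it is now known to fail for algebras of real rank zero,
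which need not even be stably finite or purely infinite \cite{rrz}.

We address the following problem: which simple \Cs\ have a purely infinite
corona, when nothing is assumed about comparison? We say that the scale of
$A$ is \emph{continuous off} a finite set $F$ of extremal quasitraces if
elements that are far out along an approximate unit, and have small rank
at the points of $F$, are small in the Cuntz order
(Definition~\ref{def}). For $F=\emptyset$ this is Lin's condition. Our main
result, Theorem~\ref{main}, says that for every simple, separable, nonunital
and nonelementary $A$, such a set $F$ exists if and only if $\mul/A$ is purely
infinite and has finitely many ideals. If $A$ has stable rank one, or real
rank zero, or finite radius of comparison, then weak pure infiniteness of
$\mul/A$ already suffices. This solves the problem in each of the three
classes.

For stable algebras in these classes, it follows that the comparison
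hypothesis of the earlier work is forced by its conclusion: if the corona is
purely infinite, then $A$ is purely infinite or has strict comparison. In
the nuclear case $A$ must absorb the Jiang--Su algebra $\mathcal{Z}$. We do
not know whether a purely infinite corona can have infinitely many ideals
when $A$ lies outside all three classes.

The main difficulty is to produce the quasitraces, since at the outset
there may be none, and those that exist need not control the order. The
first section collects facts on Cuntz semigroups. In Section 2 we introduce
the condition on the scale and prove that it is sufficient. In Section 3 we
derive from weak pure infiniteness a property analogous to the
exhaustivity of a submeasure (cf.\ \cite{mah}). In Section 4 we complete $A$
with respect to the Cuntz-null sequences considered in \cite{fll}.
Exhaustivity splits off a finite $AW^*$-algebra with finite-dimensional
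centre, and its dimension functions give $F$. This reverses the
constructions of \cite{bh} and \cite{haa}, in which an $AW^*$-algebra is
obtained from a given quasitrace.

\section{Notation and Preliminaries}

Throughout, $A$ is a simple, separable, nonelementary \C,
$\As=A\otimes\KK$, and ideals are closed and two-sided. We write $\Her(a)$
for the hereditary subalgebra generated by $a$, $\lesssim$ for Cuntz
subequivalence, and $\ll$ for compact containment in the Cuntz semigroup
$\Cu(A)$ (see \cite{cei}). The elements of $\Cu(A)$ will be called
{\bf classes}.

For an element $x$ of any \C\ and $\eps\geq 0$, put
$|x|_\eps=(|x|-\eps)_+$. Let $[x]_\eps$ be its Cuntz class, and
$[x]=[x]_0$. If $\|x-x'\|\leq\eps$ then $|x|_\eps\lesssim|x'|$, and some such
$x'$ has $|x'|=|x|_\eps$. Hence, for contractions $a$ and $b$,
\begin{equation}\label{sub}
[x+y]_{\eps+\delta}\leq[x]_\eps+[y]_\delta,\qquad
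[x^*]_\eps=[x]_\eps,\qquad [axb]_\eps\leq[x]_\eps .
\end{equation}
We use the following standard properties of $\Cu(A)$. For the first two,
see \cite[Lemma 7.1]{rw} and \cite[Proposition 5.1.1]{rob}.
\begin{itemize}
\item[(O5)] If $x'\ll x\leq y$, there is $r$ with $x'+r\leq y\leq x+r$.
\item[(O6)] If $x'\ll x\leq y_1+\dots+y_n$, there are $x_i\leq x,y_i$ with
$x'\leq x_1+\dots+x_n$.
\item[(R)] If $x_i'\ll x_i$ and $x_1+x_2\leq[c]$, there are orthogonal
positive contractions $a_1,a_2\in\Her(c)$ with $x_i'\leq[a_i]_{1/2}$ and
$[a_i]\ll x_i$.
\end{itemize}

A class $x$ is {\bf bounded} if $x\ll\infty$, where $\infty$ is the largest
class. A bounded class lies below some multiple of any nonzero class. A
{\bf local unit} for $c\in\As_+$ is a positive contraction $e\in\As$ with
$ec=c$. Cut-downs $(a-\eps)_+$ have local units, and elements with local
units have bounded classes. We fix a nonzero $b_0\in\As_+$ with a local
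unit, and set $u=[b_0]$.

\emph{The letters $\gamma,\eta,\theta$ always denote nonzero classes.} As $A$
is simple and nonelementary, finitely many nonzero classes have a nonzero
lower bound, and given $\gamma$ and $n$ there is $\eta$ with
$n\eta\ll\gamma$. By separability we can fix bounded classes $\gamma_n$, with
$2\gamma_{n+1}\leq\gamma_n$, such that every nonzero class dominates one of
them. A sequence of classes $(z_n)$ is {\bf null} if, for each $\gamma$, we
have $z_n\leq\gamma$ for all large $n$.

\begin{lem}\label{comp}
If $x'\ll x\leq Ly$, there is $w\leq y$ with $x'\ll Lw$ and $w\ll Lx$.
\end{lem}
\noindent{\bf Proof.}
Write $y=[c]$, and choose $a\in M_L(\Her(c))_+$ with $x'\ll[a]\ll x$. Let
$w=[\sum_i a_{ii}]$. Then $w\leq y$ and $w\leq L[a]$. Also $[a]\leq Lw$, because
$a\leq L\,\mathrm{diag}(a_{11},\dots,a_{LL})$.\qed

\begin{lem}\label{peel}
\begin{itemize}
\item[$(a)$] Given $a,P\in\As_+$ and $\eps>0$, there is $d\in\Her(a)_+$ such
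that $[a]\leq[P]+[d]$ and $\|Px\|\leq\eps\|x\|$ for all $x\in\ol{d\As}$.
\item[$(b)$] Given $\gamma$ and $c\in\As_+$ with a local unit, there are
$P_1,\dots,P_L\in\As_+$ with $[P_i]\leq\gamma$ and $(\sum_i P_i)c=c$.
\item[$(c)$] If $z\not\leq\gamma$, there is $z_1\leq z$ with
$z_1\not\leq\gamma$ and $z_1\leq2\gamma$.
\end{itemize}
\end{lem}
\noindent{\bf Proof.}
$(a)$. Put $d_0=(\eps^2a^2-aP^2a)_+$ and $d=ad_0a$. As $d_0\in\Her(a)$, we
have $[d]=[d_0^{1/2}a^2d_0^{1/2}]=[d_0]$. From $\eps^2a^2\leq aP^2a+d_0$ we get
$[a]\leq[P]+[d]$. If $x=ad_0y$, then $\eps^2x^*x-x^*P^2x=y^*d_0^3y\geq0$, which
gives the estimate.

$(b)$. Let $e$ be a local unit for $c$. Then $[e]_{1/4}\leq L\gamma$ for some
$L$. Hence $2(e-1/2)_+=\sum_{i=1}^L v_i^*v_i$ with $[v_i]\leq\gamma$, and we take
$P_i=v_i^*v_i$.

$(c)$. Choose $a_0\in\As_+$ with a local unit such that $[a_0]\leq z$ and
$[a_0]\not\leq\gamma$, and take $P_1,\dots,P_L$ as in $(b)$. Applying $(a)$
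successively with $\eps=1/(2L)$, we get $a_i\in\Her(a_{i-1})_+$ with
$[a_{i-1}]\leq\gamma+[a_i]$ and $\|P_ia_L\|\leq\|a_L\|/(2L)$. Summing over $i$
shows that $a_L=0$. Let $z_1$ be the last $[a_i]$ that is not below
$\gamma$.\qed

\medskip
By a {\bf quasitrace} we mean a densely finite, lower semicontinuous
$2$-quasitrace. Under $\tau\mapsto d_\tau$, quasitraces correspond to the
functionals on $\Cu(A)$ that are finite on bounded classes
\cite[Proposition 4.2]{ers}. They form a cone with the Riesz refinement
property (\cite{rob}, \cite{aprt}), which has a compact base unless it is
zero. We normalize nonzero quasitraces by $d_\tau(u)=1$, and call $\tau$
{\bf extremal} if it spans an extreme ray. By refinement, distinct extremal
quasitraces are linearly independent. The algebra $A$ has
{\bf strict comparison} if $x\leq y$ whenever $y\neq0$ and
$d_\tau(x)<d_\tau(y)$ for all normalized $\tau$. It has
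{\bf finite radius of comparison} if the same holds with
$d_\tau(x)+\rho\leq d_\tau(y)$ as the hypothesis, for some constant $\rho>0$.

Antoine, Perera, Robert and Thiel proved in \cite{aprt} that every
functional $\lambda$ on the Cuntz semigroup of a \C\ satisfies
\emph{Edwards' condition}:
$$\sup\{\lambda(z)\mid z\leq x,y\}=
\inf\{\lambda_1(x)+\lambda_2(y)\mid\lambda=\lambda_1+\lambda_2\}.$$
For a finite set $F$ of extremal quasitraces put $d_F=\sum_{\tau\in F}d_\tau$.
By refinement, Edwards' condition for $d_F$ reads
\begin{equation}\label{edw}
\sup\{d_F(z)\mid z\leq x,y\}=\sum_{\tau\in F}\min\{d_\tau(x),d_\tau(y)\}.
\end{equation}

\begin{lem}\label{tr}
Let $F$ be a finite set of extremal quasitraces, and let $\delta>0$.
\begin{itemize}
\item[$(a)$] If $x$ is bounded and $d_\tau(x)\leq d_\tau(y)$ for $\tau\in F$,
there is $w\leq x$ with $x\leq y+w$ and $d_F(w)<\delta$.
\item[$(b)$] If $\sigma\notin F$ is extremal and $d_\sigma(y)>1$, there is
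$z\leq y$ with $d_\sigma(z)>1$ and $d_F(z)<\delta$.
\end{itemize}
\end{lem}
\noindent{\bf Proof.}
$(a)$. By \eqref{edw} there are $z'\ll z\leq x,y$ with
$d_F(z')>d_F(x)-\delta$. Choose $w$ with $z'+w\leq x\leq z+w$.

$(b)$. By linear independence, the vectors
$(d_\tau(x))_{\tau\in F\cup\{\sigma\}}$ with $x$ bounded generate a group
that contains a lattice of full rank. So there are bounded $x_1,x_2$ with
$d_\sigma(x_1)>d_\sigma(x_2)+1$ and $d_\tau(x_1)\leq d_\tau(x_2)$ for
$\tau\in F$. By $(a)$, $x_1\leq x_2+w$ with $d_F(w)<\delta$, and then
$d_\sigma(w)>1$. Now apply \eqref{edw} to $\{\sigma\}$, $w$ and $y$.\qed

\section{Scales that are continuous off finitely many quasitraces}

In this section we define the condition on the scale and determine the
corona algebra when it holds. From now on $A$ is nonunital, unless stated
otherwise. We put $Q=\mul/A$, and $\pi$ denotes the quotient map on all matrix
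algebras over $\mul$.

Fix an approximate unit $(e_n)$ of $A$ with $e_0=0$ and $e_{n+1}e_n=e_n$. The
{\bf tails of the scale} are the nonzero classes
$$t_k=\sup_{l>k}\,[e_l-e_k].$$
The elements $h_n=e_n-e_{n-1}$ commute and have sum $1$, and $h_nh_m=0$ for
$|n-m|\geq2$. Therefore
\begin{equation}\label{tails}
t_k\leq\sum_{n>k}[h_n]\leq2t_k,\qquad t_{k+1}\leq\sum_{n>k}[h_n]_{1/4}.
\end{equation}
As in \cite{per}, a quasitrace $\tau$ is {\bf infinite} if
$\sup_n\tau(e_n)=\infty$, that is, if $d_\tau(t_0)=\infty$. In that case
$d_\tau(t_k)=\infty$ for all $k$. Otherwise $d_\tau(t_k)\to0$, by
\eqref{tails}.

\begin{defi}\label{def}
Let $F$ be a finite, possibly empty, set of extremal quasitraces. The scale
of $A$ is {\bf continuous off $F$} if for every nonzero class $\gamma$ there
are $k$ and $\delta>0$ such that
$$x\leq t_k\ \text{ and }\ d_F(x)<\delta\quad\Longrightarrow\quad
x\leq\gamma .$$
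\end{defi}

We call $a\in M_C(\mul)$ {\bf diagonal} if it is given as a strictly
convergent sum $\sum_n a_n$ of pairwise orthogonal positive elements of
$M_C(A)$. Then $f(a)=\sum_nf(a_n)$ is diagonal for every continuous
$f\geq0$ with $f(0)=0$, and $\pi(a)=0$ if and only if $\|a_n\|\to0$. Finite
direct sums of diagonal elements are diagonal. The next lemma is a version
of standard techniques (cf.\ \cite{ell}, \cite{lin1}, \cite{ror1}).

\begin{lem}\label{diag}
\begin{itemize}
\item[$(a)$] Every positive element of $Q$ has the form $\pi(a')+\pi(a'')$
with $a',a''$ diagonal.
\item[$(b)$] If $a\in M_C(\mul)$ is diagonal, then for all $\eps>0$ and $k$
there is $m$ with $\sum_{n>m}[a_n]_\eps\leq Ct_k$.
\item[$(c)$] Suppose that $z_n'\ll z_n$ and that, for each $k$, $z_n\leq Ct_k$
for all large $n$. Then there are $n_1<n_2<\cdots$ and a diagonal
$a\in M_C(\mul)$ with $z'_{n_j}\leq[a_j]_{1/2}$ and $[a_j]\leq z_{n_j}$.
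\end{itemize}
\end{lem}
\noindent{\bf Proof.}
$(a)$. Let $a\in\mul_+$. For a sufficiently quasicentral approximate unit
$(e_n')$ with $e'_0=0$ and $e'_{n+1}e'_n=e'_n$, the elements
$f_n=(e'_n-e'_{n-1})^{1/2}$ satisfy $a-\sum_nf_naf_n\in A$. Separate the even
and the odd terms.

$(b)$. Take $0\leq f\leq1$ with $f(0)=0$ and $f=1$ on $[\eps,\infty)$. Write
$e_k$ for $e_k\otimes1_C$, and choose $m$ with
$\|e_k\sum_{n>m}f(a_n)\|\leq1/2$. Each $c=\sum_{m<n\leq l}(a_n-\eps)_+$ then
satisfies $c\leq2c^{1/2}(1-e_k)c^{1/2}$, so $[c]\leq Ct_k$.

$(c)$. Given $k_j$, choose $n_j>n_{j-1}$ with $z_{n_j}\leq Ct_{k_j}$. By compact
containment and (R), we find $l_j>k_j$ and a positive contraction $a_j$ in
$M_C(\Her(e_{l_j}-e_{k_j}))$ with the required classes. Continue with
$k_{j+1}=l_j+1$. The $a_j$ are orthogonal and their sum converges
strictly.\qed

\begin{lem}\label{crit}
For diagonal elements $a,b$ and $\eps,\delta>0$, consider the condition
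\begin{equation}\label{dom}
\text{for every $k$ there is $m$ with }\quad
\sum_{n>m}[a_n]_\eps\leq\sum_{n>k}[b_n]_\delta .
\end{equation}
\begin{itemize}
\item[$(a)$] If $\pi(a)\lesssim\pi(b)$, then for every $\eps$ there is $\delta$
such that \eqref{dom} holds.
\item[$(b)$] If \eqref{dom} holds, then
$\pi((a-2\eps)_+)\lesssim\pi(b)\oplus\pi(b)$.
\end{itemize}
\end{lem}
\noindent{\bf Proof.}
$(a)$. Choose $\delta$ and a multiplier $x$ with
$\|\pi(a-x^*(b-\delta)_+x)\|<\eps/2$. The inequality persists if
$(b-\delta)_+$ is replaced by $b'=\sum_{n>k}(b_n-\delta)_+$. Take
$0\leq f\leq1$ with $f(0)=0$ and $f=1$ on $[\eps/2,\infty)$. The contractions
$g=\sum_{m<n\leq l}f(a_n)$ tend strictly to zero as $m\to\infty$, uniformly in
$l$. So for large $m$ and all $l$,
$$\Big\|\sum_{m<n\leq l}a_n-gx^*b'xg\Big\|<\eps .$$
Since $xg$ is a matrix over $A$, we have
$[gx^*b'xg]\leq\sum_{n>k}[b_n]_\delta$, and \eqref{dom} follows.

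$(b)$. Choose increasing sequences $(k_j)$ and $(m_j)$ as follows. The number
$m_j$ is given by \eqref{dom} for $k_j$. Once $m_{j+1}$ is known, compact
containment gives $k_{j+2}$ with
$$\sum_{m_j<n\leq m_{j+1}}[a_n]_{3\eps/2}\leq
\sum_{k_j<n\leq k_{j+2}}[b_n]_\delta .$$
Hence there are $x_j$ with $x_j^*x_j=\sum_{m_j<n\leq m_{j+1}}(a_n-2\eps)_+$ and
with $x_jx_j^*$ in $\Her(\sum_{k_j<n\leq k_{j+2}}(b_n-\delta)_+)$. Let
$0\leq f\leq1$, $f(0)=0$ and $f=1$ on $[\delta,\infty)$. For $j$ of fixed parity
the $x_j$ have orthogonal left supports and orthogonal right supports, and
$x_j=\sum_{k_j<n\leq k_{j+2}}f(b_n)x_j$. So they sum strictly to a multiplier
$X$ with $f(b)X=X$, whence $X^*X\lesssim b$. Add the results for the two
parities.\qed

\medskip
Following \cite{kr2}, a \C\ is {\bf weakly purely infinite} if there is $N_0$
such that $K[a]\leq N_0[a]$ for all positive elements $a$ and all $K$. It is
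{\bf purely infinite} if one can take $N_0=1$ (see \cite{kr1}).

\begin{theor}\label{suff}
Suppose that the scale of $A$ is continuous off a finite set of extremal
quasitraces. Then the set $F$ of all infinite extremal quasitraces is
finite, and the scale is continuous off $F$. The algebra $Q$ is purely
infinite, and its nonzero ideals are in order-preserving bijection with the
subsets of $F$.
\end{theor}
\noindent{\bf Proof.}
Let the scale be continuous off $F$. We may discard the members of $F$ that
are not infinite, since they tend to zero on $(t_k)$. If $\sigma\notin F$ were
infinite and extremal, Lemma~\ref{tr}$(b)$ would give $z_n\leq t_n$ with
$d_\sigma(z_n)>1$ and $d_F(z_n)\to0$. This sequence would be null, although
$d_\sigma(\gamma_j)\to0$. This proves the first assertion.

For a diagonal $a$, let $F(a)$ be the set of $\tau\in F$ such that
$\sum_nd_\tau([a_n]_\eps)=\infty$ for some $\eps>0$. By Lemma~\ref{crit}$(a)$,
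$F(a)\subseteq F(b)$ if $\pi(a)$ lies in the ideal generated by $\pi(b)$. We
claim that, conversely,
\begin{equation}\label{claim}
\pi(b)\neq0\ \text{ and }\ F(a)\subseteq F(b)\quad\Longrightarrow\quad
\pi(a)\lesssim\pi(b)\oplus\pi(b).
\end{equation}
Choose $\delta$ such that $[b_n]_\delta\neq0$ for infinitely many $n$ and
$\sum_nd_\tau([b_n]_\delta)=\infty$ for $\tau\in F(b)$. We check \eqref{dom}
for given $\eps$ and $k$. Write $\sum_{n>k}[b_n]_\delta=\gamma+y$, where
$\gamma$ is one nonzero term. Then $y\neq0$, and $d_\tau(y)=\infty$ for
$\tau\in F(b)$. Say $a\in M_C(\mul)$. Apply Definition~\ref{def} to a class
$\eta$ with $C\eta\leq\gamma$, and use (O6). We obtain $l$ and $\delta'>0$ such
that $w\leq\gamma$ whenever $w\leq Ct_l$ and $d_F(w)<\delta'$.

Put $x_m=\sum_{n>m}[a_n]_\eps$. For $\tau\in F\setminus F(b)$ we have
$d_\tau(x_m)\to0$ and $d_\tau(y)>0$. Thus, for large $m$, we have
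$d_\tau(x_m)\leq d_\tau(y)$ for all $\tau\in F$, and $x_m\leq Ct_l$ by
Lemma~\ref{diag}$(b)$. Lemma~\ref{tr}$(a)$ gives $x\leq y+\gamma$ for all
$x\ll x_m$. So \eqref{dom} holds, and \eqref{claim} follows from
Lemma~\ref{crit}$(b)$.

For a nonzero ideal $I$ of $Q$, let $F(I)$ be the union of the sets $F(b)$,
where $b$ is diagonal and $\pi(b)$ is a matrix over $I$. Taking a direct sum,
we have $F(I)=F(b)$ for a single such $b$ with $\pi(b)\neq0$. By
\eqref{claim} and Lemma~\ref{diag}$(a)$, $F(J)\subseteq F(I)$ if and only if
$J\subseteq I$, and $\pi(b)$ generates $I$.

To see that all subsets of $F$ occur, it is enough to realize the empty set
and the singletons as $F(b)$ with $\pi(b)\neq0$. For the empty set, apply
Lemma~\ref{diag}$(c)$ to classes $0\neq z_n'\ll z_n\leq t_n,\gamma_n$. For
$\{\sigma\}$, apply it to classes $z_n'\ll z_n\leq t_n$ with $d_\sigma(z_n')>1$
and $d_{F\setminus\{\sigma\}}(z_n)<2^{-n}$, which exist by
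Lemma~\ref{tr}$(b)$.

Finally, write $c\in Q_+$ as $\pi(a')+\pi(a'')$. Then \eqref{claim} gives
$K[c]\leq2[\pi(a')]+2[\pi(a'')]\leq4[c]$ for all $K$, so $Q$ is weakly purely
infinite. Its simple subquotients are therefore purely infinite
\cite[Corollary 4.16]{kr2}. As $Q$ has finitely many ideals and pure
infiniteness passes to extensions \cite[Theorem 4.19]{kr1}, $Q$ is purely
infinite.\qed

\section{Weakly purely infinite corona algebras}

In this section $Q$ is assumed to be weakly purely infinite. We draw three
consequences for $\Cu(A)$, none of which mentions quasitraces.

\begin{lem}\label{W}
There are integers $C,N$ and a subsequence $(s_k)$ of $(Ct_k)$ with the
following properties.
\begin{itemize}
\item[$(a)$] $2s_{k+1}\leq s_k$ for all $k$, and hence
$\sum_{j>k}s_j\leq s_k$.
\item[$(b)$] $K[a]\leq N[a]$ for all $a\in M_C(Q)_+$ and all $K$.
\item[$(c)$] Suppose that $z_n'\ll z_n$ and that, for each $k$, $z_n\leq s_k$
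for all large $n$. After passing to a subsequence of the pairs $(z_n',z_n)$,
for all $K$ and $k$ there is $m$ with
$K\sum_{n>m}z_n'\leq N\sum_{n>k}z_n$.
\end{itemize}
\end{lem}
\noindent{\bf Proof.}
Let $N_0$ be the constant for $Q$, and put $C=2N_0$ and $N=CN_0$. Apply
Lemma~\ref{crit}$(a)$ to multiples of $\sum_nh_{2n}$ and of $\sum_nh_{2n-1}$.
By \eqref{tails}, for all $K$ and $k$ there is $m$ with $Kt_m\leq Ct_k$. Taking
$K=2C$ gives $(a)$. If $a\in M_C(Q)_+$ and $w=\sum_ia_{ii}$, then $[a]\leq C[w]$
and $[w]\leq C[a]$, which gives $(b)$. Part $(c)$ follows from $(b)$ and
Lemmas \ref{diag}$(c)$ and \ref{crit}$(a)$.\qed

\medskip
We fix $C$, $N$ and $(s_k)$.

\begin{defi}
A sequence of classes $(z_n)$ is {\bf admissible} if, for each $k$,
$z_n\leq s_k$ for all large $n$. It is {\bf stacked} if there are classes $r_n$
with $z_n+r_n\ll r_{n-1}$ for all $n$. We say that $A$ is {\bf exhaustive} if
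every stacked admissible sequence is null.
\end{defi}

Both properties of sequences pass to subsequences. Multiples of admissible
sequences are admissible, and the sum of a stacked sequence is bounded.

In the following proof, the case of real rank zero uses a splitting device
from \cite{opr}. The last case is a gliding hump argument, as for strictly
singular operators on Banach spaces.

\begin{prop}\label{exh}
The algebra $A$ is exhaustive if it has stable rank one, or finite radius of
comparison, or real rank zero, or if $Q$ has finitely many ideals.
\end{prop}
\noindent{\bf Proof.}
Suppose that $(z_n)$ is admissible, that $z_n+r_n\ll r_{n-1}$, and that
$z_n\not\leq\eta$ for all $n$. We seek a contradiction.

For the first three cases, choose a nonzero bounded $y$ with $Ny\leq\eta$. It is
enough to find an integer $K$ and an admissible sequence $(w_n)$ with
\begin{equation}\label{goal}
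\sum_nw_n\leq y,\qquad Kw_n\not\leq\eta\quad\text{for all }n.
\end{equation}
Indeed, if we choose $w_n'\ll w_n$ with $Kw_n'\not\leq\eta$, then
Lemma~\ref{W}$(c)$ gives $Kw_n'\leq Ny\leq\eta$ for some $n$.

\emph{Stable rank one.} Choose $x_n'\ll x_n\ll z_n$ with $x_n'\not\leq\eta$, and
$L$ with $N\sum_nz_n\leq Ly$. By Lemma~\ref{W}$(c)$ we may assume that
$L^2\sum_nx_n\leq Ly$. Put $y_0=y$. If $x_n\leq Ly_{n-1}$, then
Lemma~\ref{comp} and (O5) give $w_n\ll v_n\ll Lx_n$ and $y_n$ with
\begin{equation}\label{step}
x_n'\leq Lw_n,\qquad w_n+y_n\leq y_{n-1}\leq v_n+y_n .
\end{equation}
If this step can be repeated indefinitely, then \eqref{goal} holds with $K=L$.
So it suffices to show by induction that $L^2\sum_{i>n}x_i\leq Ly_n$. From the
inequality for $n-1$ we get
$$L^2x_n+L^2\sum_{i>n}x_i\leq Lv_n+Ly_n,\qquad Lv_n\ll L^2x_n .$$
In stable rank one, $a+c\leq b+c'$ and $c'\ll c$ imply $a\leq b$
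\cite[Theorem 4.3]{rw}. This gives the inequality for $n$.

\emph{Finite radius of comparison.} If there is no nonzero quasitrace, then
$\Cu(A)=\{0,\infty\}$ and all sequences are null. Otherwise
$\kappa=\inf_\tau d_\tau(y)>0$. Choose $L$ with
$L\kappa/2\geq\rho+\sup_\tau d_\tau(\sum_nz_n)$, and $x_n',x_n$ as before. By
Lemma~\ref{W}$(c)$ we may assume that $Ld_\tau(\sum_nx_n)\leq\kappa/2$ for all
$\tau$. In the recursion \eqref{step} we have $y\leq y_{n-1}+L\sum_ix_i$. Thus
$d_\tau(y_{n-1})\geq\kappa/2$ for all $\tau$, and so $x_n\leq Ly_{n-1}$. Again the
recursion does not stop.

\emph{Real rank zero.} Every class is the supremum of an increasing sequence
of classes of projections, and Cuntz comparison of projections is the
algebraic preorder of $V(A)$. So we may take $y\in V(A)$, and choose
$x_n,p_n\in V(A)$ with $x_n\leq z_n$, $x_n\not\leq\eta$ and
$z_n+r_n\leq p_{n-1}\leq r_{n-1}$. Then $x_n+p_n\leq p_{n-1}$. Let $L$ be a power
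of $2$ with $p_0\leq Ly$, and put $y_0=y$.

Suppose that $p_{n-1}\leq Ly_{n-1}$, and write $Ly_{n-1}=x_n+q$ in $V(A)$ with
$p_n\leq q$. As $V(A)$ is a refinement monoid \cite[Lemma 2.3]{ap}, by
\cite[Lemma 1.9]{weh} there are $c_0,\dots,c_L$ with
$$y_{n-1}=\sum_ic_i,\qquad x_n=\sum_i ic_i,\qquad q=\sum_i(L-i)c_i .$$
By \cite[Theorem I]{zha} we can write $c_i=Lf_i+g_i$ with $g_i\leq f_i$. Put
$$w_n=\sum_i if_i,\qquad y_n=\sum_i\big((L-i)f_i+g_i\big).$$
Then $w_n+y_n=y_{n-1}$, $w_n\leq x_n\leq(L+1)w_n$ and $p_n\leq q\leq Ly_n$. This
gives \eqref{goal} with $K=L+1$.

\emph{Finitely many ideals.} We first find $\gamma$ such that
\begin{equation}\label{small}
\text{every admissible sequence with sum at most $2\gamma$ is null.}
\end{equation}
Consider the ideals $I$ of $M_C(Q)$ that contain $\pi(a)$ for some diagonal $a$
such that $([a_n]_{1/2})$ is not null. For each of them fix such an element
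$a^I$, and a class $\eta_I$ with $[a^I_n]_{1/2}\not\leq\eta_I$ for infinitely
many $n$. Choose $\gamma$ with $2N\gamma\leq\eta_I$ for all these $I$. If
\eqref{small} failed, Lemma~\ref{diag}$(c)$ would give a diagonal $b$ with
$\sum_n[b_n]\leq2\gamma$ and with $([b_n]_{1/2})$ not null. Let $I$ be the ideal
generated by $\pi(b)$. Then $[\pi(a^I)]\leq N[\pi(b)]$ by Lemma~\ref{W}$(b)$, and
Lemma~\ref{crit}$(a)$ gives $[a_n^I]_{1/2}\leq2N\gamma$ for all large $n$. This
contradiction proves \eqref{small}.

We may assume that $z_n\leq s_n$. Choose $c_0\in\As_+$ with a local unit and
with $z_1+r_1\leq[c_0]$. By (R) we find successively orthogonal
$a_n,c_n\in\Her(c_{n-1})_+$ with $[a_n]\leq z_n$, $[a_n]\not\leq\eta$ and
$z_{n+1}+r_{n+1}\leq[c_n]$. Thus the $a_n$ are pairwise orthogonal,
$[a_n]\leq s_n$, and $([a_n])$ is not null. Take $P_1,\dots,P_L$ for $c_0$ and
$\gamma$ as in Lemma~\ref{peel}$(b)$.

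By \eqref{small} there are disjoint finite sets $E_j\subseteq(j,\infty)$ with
$\sum_{n\in E_j}[a_n]\not\leq2\gamma$. Apply Lemma~\ref{peel}$(a)$ to
$\sum_{n\in E_j}a_n$, $P_1$ and $\eps=2^{-j}/(2L)$, and call the result $d_j$. The
$d_j$ are pairwise orthogonal, $[d_j]\leq s_j$ and $[d_j]\not\leq\gamma$. If
$x=\sum_jx_j$ is a finite sum with $x_j\in\ol{d_j\As}$, then
$\|x_j\|\leq\|x\|$, so $\|P_1x\|\leq\|x\|/(2L)$.

Repeat this with $(d_j)$ and $P_2$ in place of $(a_n)$ and $P_1$, and so on. The
closed right ideals generated by the successive sequences decrease. After
$L$ rounds we have a nonzero $x\in\ol{c_0\As}$ with $\|P_ix\|\leq\|x\|/(2L)$ for
all $i$. This contradicts $\sum_iP_ix=x$.\qed

\medskip
The next result says that, up to a small error, a late tail of the scale
can be moved arbitrarily far out.

\begin{prop}\label{push}
If $A$ is exhaustive, then for every $\gamma$ there is $m$ such that
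$s_m\leq\gamma+s_k$ for all $k$.
\end{prop}
\noindent{\bf Proof.}
Suppose that this fails for $\gamma$, which we may take to be bounded. We claim
that for all $m$ and $\eta$ there are $z\leq s_m$ and $l$ such that
\begin{equation}\label{rem}
z\not\leq\gamma,\qquad\text{and}\qquad f\leq z,s_l\ \Longrightarrow\ f\leq\eta .
\end{equation}
Assume otherwise. Put $r_0=s_m$, and choose $k$ with $r_0\not\leq\gamma+s_k$.
Suppose that $r_{j-1}\leq s_m$ and $r_{j-1}\not\leq\gamma+s_{k+j-1}$. By
assumption there is $f\leq r_{j-1},s_{k+j}$ with $f\not\leq\eta$. Choose
$f_j\ll f'\ll f$ with $f_j\not\leq\eta$, and $r$ with
$f'+r\leq r_{j-1}\leq f+r$. Since $2s_{k+j}\leq s_{k+j-1}$, we have
$r\not\leq\gamma+s_{k+j}$. Choose $r_j\ll r$ with the same property. Then
$f_j+r_j\ll r_{j-1}$. So $(f_j)$ is stacked and admissible but not null, and the
claim is proved.

By Lemma~\ref{peel}$(c)$ we may also require $z\leq2\gamma$ in \eqref{rem}.
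Choose $z_n\leq2\gamma$ and $l_1<l_2<\cdots$ satisfying \eqref{rem} for
$\eta=\gamma_n$, with $z_{n+1}\leq s_{l_n+1}$. Then
$\sum_{i>n}z_i\leq s_{l_n}$. Take $z_n'\ll z_n''\ll z_n$ with
$z_n'\not\leq\gamma$. Choose $y\neq0$ with $(N+1)y\leq\gamma$, then $L$ with
$2\gamma\leq Ly$, and then $k$ with $NL\sum_{i>k}\gamma_i\leq y$.

By Lemma~\ref{comp} there are $w_n'\ll w_n\leq y,Lz_n$ with $z_n''\leq Lw_n'$.
The sequence $(w_n)$ is admissible, so Lemma~\ref{W}$(c)$ gives $n>k$ with
$$z_n''\leq N\sum_{i>k}w_i\leq Ny+NL\sum_{k<i<n}z_i+NLs_{l_n}.$$
Apply (O6) to $z_n'\ll z_n''$. For $i<n$, a class below $z_n$ and $z_i$ is below
$s_{l_i}$ and $z_i$, and hence below $\gamma_i$. A class below $z_n$ and
$s_{l_n}$ is below $\gamma_n$. Therefore
$z_n'\leq Ny+NL\sum_{i>k}\gamma_i\leq\gamma$, a contradiction.\qed

\section{Construction of the quasitraces and the main theorem}

Up to and including Proposition~\ref{nec}, we assume that $Q$ is weakly purely
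infinite and that $A$ is exhaustive.

A norm-bounded sequence $(x_n)$ in $\As$ is {\bf Cuntz-null} if
$([x_n]_\eps)$ is null for every $\eps>0$ (cf.\ \cite[Definition 3.1]{fll}). It
is {\bf Cauchy} if, for all $\eps>0$ and $\gamma$, we have
$[x_n-x_m]_\eps\leq\gamma$ for all large $n,m$. By \eqref{sub}, the Cauchy
sequences form a $C^*$-subalgebra of $\ell^\infty(\As)$, in which the
Cuntz-null sequences form an ideal. Let $\wh\As$ be the quotient. We use the
same letter for an element of $\As$ and for the image of the constant
sequence. Everything below applies equally to matrices.

For $x\in\wh\As$, represented by $(x_n)$, and $y\in\Cu(A)$, write
$x\preceq y$ if for all $\eps>0$ and $\gamma$ we have $[x_n]_\eps\leq y+\gamma$
for all large $n$. This does not depend on the representative, and $x=0$ if
and only if $x\preceq\gamma$ for all $\gamma$. Suppose that $|x|\lesssim|x'|$.
Lifting an approximation of $|x|$ by $v^*|x'|v$, we see that for all $\eps>0$
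there is $\delta>0$ such that, for every $\gamma$,
\begin{equation}\label{T}
[x_n]_\eps\leq[x'_n]_\delta+\gamma\qquad\text{for all large }n.
\end{equation}
Thus $\preceq$ respects Cuntz subequivalence. It also respects direct sums.

For a norm-bounded sequence in $\wh\As$, we write $x_j\to x$ if for all
$\eps>0$ and $\gamma$ we have $|x_j-x|_\eps\preceq\gamma$ for all large $j$.
Limits in $\wh\As$ are taken in this sense. They are unique. By \eqref{sub},
they respect the algebraic operations and preserve each relation
$x\preceq y$. Every representative of $x$ converges to $x$. Closed balls are
complete: given a Cauchy sequence $(x_j)$, choose $c_j\in\As$ with
$\|c_j\|\leq\|x_j\|$ and $|x_j-c_j|_{1/j}\preceq\gamma_j$; then $(c_j)$
represents the limit.

Let $B=\Her(b_0)$. The sequences in $B$ give a $C^*$-subalgebra $\wh B$ of
$\wh\As$, whose closed balls are complete for the same reason. Put
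$$\G=\{x\in\wh B\mid x\preceq s_k\text{ for all }k\}.$$
By Lemma~\ref{W}$(a)$, $\G$ is an ideal of $\wh B$, and it is closed under
limits. The same construction for $M_L(B)$ yields $M_L(\wh B)$ and $M_L(\G)$.

\begin{lem}\label{conv}
Let $(a_j)$ be positive contractions in $M_L(\wh B)$ with $a_j\preceq s_j$.
\begin{itemize}
\item[$(a)$] If the $a_j$ are pairwise orthogonal, then $a_j\to0$.
\item[$(b)$] If $a_ja_{j+1}=a_{j+1}$ for all $j$, then $(a_j)$ converges to a
projection $q\in M_L(\G)$, and $a_jq=q$.
\end{itemize}
\end{lem}
\noindent{\bf Proof.}
$(a)$. Otherwise, we may assume that $(a_j-\eps)_+\not\preceq\gamma$ for all $j$,
for some $\eps$ and $\gamma$. By functional calculus there are positive
contractions $b_j,f_j\in C^*(a_j)$ with $f_jb_j=b_j$ and
$(b_j-1/2)_+\not\preceq\gamma$. Let $e$ be a local unit for $b_0\otimes1_L$. The
elements $y_j=e-f_1-\dots-f_j$, for $j\geq0$, form a decreasing sequence of
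commuting positive contractions. Take $0<\alpha_0<\alpha_1<\dots<1$, and
continuous $\varphi_j\colon[0,1]\to[0,1]$ equal to $0$ on $[0,\alpha_j]$ and to
$1$ on $[\alpha_{j+1},1]$. Put $g_j=\varphi_j(y_j)$. Then $b_jg_j=0$, and
$g_{j-1}$ acts as a unit on $b_j$ and on $g_j$. Hence
\begin{equation}\label{bg}
b_j\oplus g_j\lesssim(g_{j-1}-3/4)_+ .
\end{equation}

Choose classes with $5\theta_j\ll\theta_{j-1}$, and positive representatives
$(b_{j,n})_n$ and $(g_{j,n})_n$. We have $[b_{j,n}]_{1/2}\not\leq\gamma$ for
infinitely many $n$. So we can choose $n_j$ such that
$z_j=[b_{j,n_j}]_{1/2}$ satisfies $z_j\not\leq\gamma$ and $z_j\leq2s_j$, and such
that for $n\geq n_j$
$$[b_{j,n}-b_{j,n_j}]_{1/8}\leq\theta_{j+1},\qquad
[g_{j,n}-g_{j,n_j}]_{1/8}\leq\theta_{j+1}.$$
Put $c_j=g_{j,n_j}$ and $r_j=[c_j]_{1/2}+\theta_j$. By \eqref{sub}, \eqref{T} and
\eqref{bg}, for $j\geq2$ and large $n$,
\begin{align*}
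z_j+r_j&\leq[b_{j,n}]_{3/8}+[g_{j,n}]_{3/8}+3\theta_j
\leq[g_{j-1,n}]_{3/4}+4\theta_j\\
&\leq[c_{j-1}]_{5/8}+5\theta_j\ll r_{j-1}.
\end{align*}
So $(z_j)_{j\geq2}$ is stacked and admissible but not null, a contradiction.

$(b)$. If $j_1<j_1'<j_2<j_2'<\cdots$, the elements $a_{j_i}-a_{j_i'}$ are
pairwise orthogonal, so they tend to zero by $(a)$. Hence $(a_j)$ is Cauchy.
Its limit $q$ is self-adjoint, lies in $M_L(\G)$, and satisfies $a_jq=q$.
Letting $j\to\infty$ gives $q^2=q$.\qed

\medskip
We recall some facts from \cite{ber}. Matrix algebras over a finite
$AW^*$-algebra are finite $AW^*$-algebras. Their projections carry a completely
additive centre-valued dimension function $D$, which fixes the central
projections of the original algebra. It satisfies $D(q\vee q')\leq D(q)+D(q')$,
and $q\lesssim q'$ if and only if $D(q)\leq D(q')$. For positive $x$ we write
$D(x)$ for the dimension of its support projection. This is additive on direct
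sums and monotone for $\lesssim$. On a finite $AW^*$-factor, every finite lower
semicontinuous dimension function is a multiple of $D$ (see also \cite{bh}).

\begin{prop}\label{aw}
The ideal $\G$ is a direct sum of finitely many, possibly zero, finite
$AW^*$-factors $p_1\G,\dots,p_r\G$, where the $p_i$ are central projections of
$\wh B$. Let $D_i$ be the dimension function of $p_i\G$. Then:
\begin{itemize}
\item[$(a)$] The formula $d_i([c])=D_i(p_ic)$, for $c\in M_L(B)_+$, defines a
functional on $\Cu(A)$ which is a positive multiple of $d_\tau$ for an
extremal quasitrace $\tau$.
\item[$(b)$] For every $\gamma$ there is $\delta>0$ such that $q\preceq\gamma$
whenever $q$ is a projection in a matrix algebra over $\G$ with
$D_i(p_iq)<\delta$ for all $i$.
\end{itemize}
\end{prop}
\noindent{\bf Proof.}
Let $x\in\G_+$ have norm one. Choose continuous $\varphi_j\colon[0,1]\to[0,1]$
with $\varphi_j(0)=0$, $\varphi_j=1$ on $[1/2,1]$ and
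$\varphi_j\varphi_{j+1}=\varphi_{j+1}$. By Lemma~\ref{conv}$(b)$, $\varphi_j(x)$
converges to a projection in $\Her(x)$. It acts as a unit on $(x-1/2)_+$, so it
is nonzero.

By Lemma~\ref{conv}$(a)$, an orthogonal family of nonzero projections in $\G$
has, for each $n$, only finitely many members with $q\not\preceq\gamma_n$. So the
family is countable. Its partial sums are Cauchy, by the same lemma applied to
sums over disjoint finite sets. Let $H$ be a hereditary subalgebra of $\G$ that
is closed under limits. The sum of a maximal orthogonal family of nonzero
projections of $H$ is then a unit for $H$. This applies to $\G$ itself, and to
$R\cap R^*$ for every right annihilator $R$ in $\G$. Hence $\G$ is an
$AW^*$-algebra. Its unit $p$ is central in $\wh B$, since $\G$ is an ideal. An
orthogonal sequence of equivalent nonzero projections cannot tend to zero, so
$\G$ is finite.

We next show that, for $\eps>0$,
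\begin{equation}\label{cont}
x_j\to0\text{ in }\wh B\quad\Longrightarrow\quad\|D(p|x_j|_\eps)\|\to0 .
\end{equation}
Given $K$, choose $\gamma$ with $3K\gamma\leq u$, and suppose that
$|x|_{\eps/2}\preceq\gamma$. Passing to a subsequence of a representative
$(c_n)$ of $x$, we may assume that $[c_1]_{3\eps/4}\leq2\gamma$ and
$\sum_n[c_{n+1}-c_n]_{\eps2^{-n-2}}\leq\gamma$. So there are $y_n\in B$ with
$$\sum_n[y_n]\leq3\gamma,\qquad\|c_n-(y_1+\dots+y_n)\|\leq\eps .$$
Let $f\in\G$ be the supremum of the support projections of the $p|y_n|$. Since
$K\sum_n[y_n]\leq[b_0]$, we have $D(f)\leq p/K$. Also $\|c_n(p-f)\|\leq\eps$ for
all $n$, and hence $\|x(p-f)\|\leq\eps$. Thus $p|x|_\eps\lesssim f$, which proves
\eqref{cont}.

An infinite orthogonal sequence of nonzero central projections of $\G$ would
tend to zero, contrary to \eqref{cont}. So the centre of $\G$ is
finite-dimensional, and we let $p_1,\dots,p_r$ be its minimal projections.

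$(a)$. The map $c\mapsto p_ic$ is a homomorphism from $B$ to $p_i\G$. So $d_i$ is
a functional on $\Cu(B)=\Cu(A)$, with $d_i(u)\leq1$. Fix a free ultrafilter
$\omega$. For a functional $\lambda$ with $\lambda(u)<\infty$, and a positive
matrix $x$ over $\wh B$ with representative $(x_n)$, put
$$\wh\lambda(x)=\sup_{\eps>0}\,\lim_{n\to\omega}\lambda([x_n]_\eps).$$
Since $\lambda(\gamma_n)\to0$, \eqref{T} shows that $\wh\lambda$ is a
well-defined lower semicontinuous dimension function on $\wh B$. As $x_n\to x$,
\eqref{cont} (applied to the entries) and \eqref{sub} give
$\wh{d_i}(x)=D_i(p_ix)$. In particular $d_i\neq0$. If $\lambda\leq d_i$, then
$\wh\lambda$ vanishes on $(1-p_i)\wh B$, and on $p_i\G$ it is a multiple of
$D_i$. Evaluating on constant sequences, we see that $\lambda$ is a multiple of
$d_i$.

$(b)$. Otherwise there are projections $q_j\not\preceq\gamma$ with
$D_i(p_iq_j)<2^{-j}$ for all $i$. By comparison, they are equivalent to
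pairwise orthogonal projections of $\G$. This contradicts
Lemma~\ref{conv}$(a)$.\qed

\begin{prop}\label{nec}
The scale of $A$ is continuous off the set of extremal quasitraces given by
$d_1,\dots,d_r$.
\end{prop}
\noindent{\bf Proof.}
Given $\gamma$, choose $\eta$ with $3\eta\leq\gamma$, and take $\delta$ for $\eta$
as in Proposition~\ref{aw}$(b)$. Choose $\theta_j$ with
$\sum_j\theta_j\leq\eta$. By Proposition~\ref{push} there are $m_j\geq j$ with
$s_{m_j}\leq\theta_j+s_k$ for all $k$. It suffices to prove that $z\leq\gamma$
whenever $z\ll x\leq s_{m_1}$ and $d_i(x)<\delta$ for all $i$.

We construct classes $x_j$, with $x_1=x$, such that
$$x_{j+1}\ll x_j\leq s_{m_j},\qquad z\ll\theta_1+\dots+\theta_{j-1}+x_j .$$
Given $x_j$, choose $x'\ll x''\ll x_j$ with
$z\ll\theta_1+\dots+\theta_{j-1}+x'$. As $x''\leq\theta_j+s_{m_{j+1}}$, (O6)
gives $x_{j+1}\leq x'',s_{m_{j+1}}$ with $x'\leq\theta_j+x_{j+1}$, as required.

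The class $x_2$ is bounded, so $x_2\leq Lu$ for some $L$. By (R) there are
positive contractions $c_j\in M_L(B)$, for $j\geq2$, with
$$x_{j+1}\leq[c_j]_{1/2},\qquad[c_j]\leq x_j,\qquad
c_{j+1}\in\Her((c_j-1/2)_+).$$
Put $g_j=\min\{2c_j,1\}$. Then $g_jg_{j+1}=g_{j+1}$ and $[g_j]\leq s_j$. By
Lemma~\ref{conv}$(b)$, $(g_j)$ is Cauchy and represents a projection
$q\in M_L(\G)$ with $g_2q=q$. Hence $D_i(p_iq)\leq d_i(x)<\delta$ for all $i$, and
so $q\preceq\eta$. (If $r=0$, then $q=0$.) For large $j$ we get
$x_{j+1}\leq[g_j]_{1/2}\leq2\eta$, and therefore $z\leq3\eta\leq\gamma$.\qed

\medskip
We can now prove the main result.

\begin{theor}\label{main}
Let $A$ be a simple, separable, nonunital and nonelementary \C. The following
conditions are equivalent:
\begin{itemize}
\item[$(a)$] The scale of $A$ is continuous off a finite set of extremal
quasitraces.
\item[$(b)$] $\mul/A$ is purely infinite and has finitely many ideals.
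\end{itemize}
If $A$ has stable rank one, or real rank zero, or finite radius of comparison,
they are also equivalent to each of the following:
\begin{itemize}
\item[$(c)$] $\mul/A$ is purely infinite.
\item[$(d)$] $\mul/A$ is weakly purely infinite.
\end{itemize}
When $(a)$ holds, the number $r$ of infinite extremal quasitraces is finite,
and $\mul$ has exactly $2^r+2$ ideals.
\end{theor}
\noindent{\bf Proof.}
Theorem~\ref{suff} gives $(a)\Rightarrow(b)$. It also gives the last assertion,
since every nonzero ideal of $\mul$ contains $A$. Clearly
$(b)\Rightarrow(c)\Rightarrow(d)$. Assume $(b)$, or assume $(d)$ together with
one of the three hypotheses on $A$. Then $A$ is exhaustive by
Proposition~\ref{exh}, and $(a)$ follows from Proposition~\ref{nec}.\qed

\medskip
In particular, $(a)$ does not depend on the approximate unit. For the
separable algebras covered by the main theorem of \cite{knz}, condition $(b)$
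is equivalent to quasicontinuity of the scale, and hence so is $(a)$. For stable
algebras, the next corollary shows that $(a)$ also contains strict comparison.

\begin{corol}\label{stable}
Let $A$ be a simple, separable, nonelementary \C, unital or not. The following
conditions are equivalent:
\begin{itemize}
\item[$(a)$] $\mathcal{M}(A\otimes\KK)/(A\otimes\KK)$ is purely infinite and has
finitely many ideals.
\item[$(b)$] $A$ is purely infinite, or $A$ has strict comparison and a finite,
nonzero number of extremal quasitraces.
\end{itemize}
If $A$ is nuclear, they hold if and only if $A\cong A\otimes\mathcal{Z}$ and $A$
has finitely many, possibly no, extremal traces. If $A$ has stable rank one,
or real rank zero, or finite radius of comparison, the requirement on the
ideals can be omitted from $(a)$.
\end{corol}
\noindent{\bf Proof.}
The three hypotheses in the last sentence pass to $A\otimes\KK$, to which we
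apply Theorem~\ref{main}. Lemma~\ref{diag}$(b)$, applied to $c\otimes1$ with
$0\neq c\in A_+$, shows that $t_k=\infty$ for all $k$. In particular all nonzero
quasitraces are infinite.

Assume $(a)$. By Theorems \ref{main} and \ref{suff}, the set $F$ of all extremal
quasitraces is finite, and for each $\gamma$ there is $\delta$ such that
$d_F(w)<\delta$ implies $w\leq\gamma$. If $F=\emptyset$, then
$\Cu(A)=\{0,\infty\}$ and $A$ is purely infinite. Otherwise, let
$d_\tau(x)<d_\tau(y)$ for $\tau\in F$. Choose $\gamma\ll\eta\leq y$ with
$d_\tau(x+\eta)<d_\tau(y)$ for $\tau\in F$, and $y_0$ with
$\gamma+y_0\leq y\leq\eta+y_0$. Then $d_\tau(x)\leq d_\tau(y_0)$ for $\tau\in F$.
Lemma~\ref{tr}$(a)$ gives $x'\leq y_0+\gamma\leq y$ for all $x'\ll x$, so
$x\leq y$.

Assume $(b)$. If $A$ is purely infinite, Definition~\ref{def} holds with
$F=\emptyset$. Otherwise every quasitrace is a positive combination of the
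extremal ones, so it holds with $F$ the set of these and
$\delta=\min_{\tau\in F}\min\{1,d_\tau(\gamma)\}$.

Let $A$ be nuclear. Then its quasitraces are traces \cite{haa}. Condition $(b)$
implies $\mathcal{Z}$-stability by \cite{kph} in the purely infinite case, and by
\cite{ms} and \cite{naw} in the other case. Conversely, a simple nuclear
$\mathcal{Z}$-stable algebra has strict comparison, and is purely infinite if it
has no nonzero trace \cite{ror2}.\qed

\medskip
Finally, we return to the property studied in \cite{per}.

\begin{corol}
Suppose that $A$ satisfies condition $(a)$ of Theorem~\ref{main}. Then $\mul/A$
is extremally rich if and only if $A$ has at most one infinite extremal
quasitrace.
\end{corol}
\noindent{\bf Proof.}
We use Theorem~\ref{suff}. If $r=0$, then $Q$ is purely infinite and simple, and
hence extremally rich. If $r=1$, then $Q$ has an essential purely infinite simple
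ideal with purely infinite simple quotient, and it is extremally rich by
\cite[Theorem 3.6]{lo}. If $r\geq2$, then $Q$ is prime and has two maximal ideals
with purely infinite quotients, so it is not extremally rich by
\cite[Lemma 2.11]{per}.\qed

\end{document}
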